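# Quantum teleportation at the Raman-noise limit in optical fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneous Raman scattering limits the classical power that can share a fiber with a teleportation link. Demonstrations to date encode the qubit in one photon per arm and reduce the noise by filtering, wavelength allocation, or fiber design. Here we determine how well any protocol can perform against the noise that remains in the signal modes. Each arm is described by a number $\kappa$, approximately the noise photons per mode divided by the transmission. We give an $N$-photon code whose infidelity after a midpoint Bell state measurement approaches $\kappa_A^N+\kappa_B^N$ to leading order. We prove that this exponent is optimal for all $\kappa<1$, and that the leading constant is optimal for $\kappa\le4/9$. Relative to an ideal version of the standard protocol on a high-loss link, two photons per arm raise the tolerable classical power 8-fold at 90% fidelity and 28-fold at 99%. Both values are beyond the reach of every single-photon protocol. The results are analytical, and no experiment or simulation is reported.

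## 1. Introduction

Large quantum networks will probably have to run on fiber that already carries conventional traffic. The main obstacle is spontaneous Raman scattering (SpRS), which converts some of the classical light into broadband noise [1,2]. Filters reject most of this noise, but they cannot reject a photon scattered into the same mode as the signal.

Thomas et al. [3] first demonstrated teleportation [4] under these conditions. They placed a Bell state measurement (BSM) at the midpoint of a 30.2-km fiber and obtained 89.9% fidelity with O-band photons alongside 74 mW of C-band light. Coexistence has since been extended to teleportation over deployed metropolitan fiber [5], to 160 mW in hollow-core fiber [6], and to entanglement swapping across five nodes [7]. Hyperentanglement has improved the power tolerance of entanglement distribution by 4 dB [8]. All of these experiments encode the qubit in one photon per fiber. Whether high-dimensional encoding helps at high power was raised as an open question in [3].

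On the theoretical side, a thermal-loss channel breaks entanglement exactly when its noise per mode is at least its transmission [9]. Below that threshold, entanglement can be distilled from many uses [10]. Rippchen et al. [11] bounded the exponent at which the distillation error falls per channel use. Regula [12] gave general limits on probabilistic distillation, and Shi [13] obtained its error exponents under approximately non-entangling operations. To our knowledge, the best teleportation fidelity available from a given number of photons, with no limit on the number of modes, has not been determined.

In this paper, we answer that question for the three-node layout of [3]. We spread the qubit over $N$ photons that are also entangled in $d$ time bins. For large $d$, an error escapes detection only if *every* signal photon in an arm is replaced by an SpRS photon, which has relative weight $\kappa^N$. We then prove that no protocol can avoid an error of this size.

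The code combines photonic error rejection [14] with the background suppression by many-mode entanglement used in quantum illumination [15]. A stabilizer code on $N$ polarization qubits leaves an error of order $\kappa^\delta$, where $\delta\le(N+1)/2$ by the quantum Singleton bound [16]. Our code reaches $\delta=N$ because it detects errors only approximately, an effect known in other settings [17]. Our first converse bound adapts the argument of [12], and a sharper one fixes the constant.

We first characterize the standard BSM and the coded link. We then prove optimality and translate the result into classical launch power and success probability.

## 2. Protocol design

Alice holds an unknown qubit. She and Bob each send one burst of light to Charlie through fibers that carry classical power $P_{\rm cl}$. We model every mode of arm $j\in\{A,B\}$ as an independent thermal-loss channel. It has transmission $\eta_j$, including receiver loss, and adds $n_j\propto P_{\rm cl}$ noise photons on average. Dropping the index $j$, define

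$$\kappa=\frac{n(1+n-\eta)}{\eta}. \tag{1}$$

Since $\kappa-1=(n-\eta)(1+n)/\eta$, we have $\kappa<1$ exactly when $n<\eta$. On a high-loss link in this regime, $\kappa\approx n/\eta\propto P_{\rm cl}$.

The channel equals a pure loss of transmission $\tau=\eta/(1+n)$ followed by a quantum-limited amplifier of gain $1+n$. The Kraus operators of these two maps [18] give, for $M$ modes,

$$\mathcal E=(1+n)^{-M}\,e^{y\mathcal A^+}\circ\mathcal C\circ e^{x\mathcal A^-}. \tag{2}$$

Here $\mathcal A^-(\rho)=\sum_m a_m\rho a_m^\dagger$ removes a photon and $\mathcal A^+(\rho)=\sum_m a_m^\dagger\rho a_m$ adds one. The remaining map is $\mathcal C(\rho)=c^{\hat n}\rho\,c^{\hat n}$, where $\hat n$ is the total photon number. The constants are

$$x=1-\tau,\qquad y=\frac{n}{1+n},\qquad c=\frac{\sqrt\eta}{1+n},\qquad\text{so that}\qquad \frac{xy}{c^2}=\kappa .$$

The parties share no prior entanglement. They may use any finite number of modes, perfect local memories, arbitrary local operations, two-way classical communication, and postselection. We call a protocol an *$(N_A,N_B)$-photon protocol* if one of the following holds in each arm:

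- **(L)** At most $N_j$ photons are launched.
- **(D)** Charlie accepts only when at most $N_j$ photons arrive. The source may then be arbitrarily bright.

Accepted outcomes have product Kraus operators, and operations on local memories commute with the transmission. The accepted map from Alice's qubit to Bob's is therefore a sum of *branches*

$$\Lambda(\rho)={\rm Tr}_{\rm fibers}\!\left[\Omega\,(\mathcal E_A\otimes\mathcal E_B\otimes{\rm id})\big(V\rho V^\dagger\otimes|\omega\rangle\langle\omega|\big)\right]. \tag{3}$$

Here $V$ is Alice's encoding operator and $\Omega\ge0$ is Charlie's measurement operator. The vector $|\omega\rangle$ is the unnormalized state of Bob's launched light and output qubit.

Let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. For a two-qubit operator $X$, define the good and wrong weights

$$G(X)=\langle\Phi|X|\Phi\rangle,\qquad W(X)={\rm Tr}X-G(X).$$

Without an argument, $G$ and $W$ refer to the Choi operator $J=({\rm id}\otimes\Lambda)(|\Phi\rangle\langle\Phi|)$. The success probability is $p=G+W$. Let $F$ be the fidelity averaged over accepted events for a uniformly random input. The standard relation $F=(2G/p+1)/3$ [19] gives

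$$1-F=\frac23\,\frac{r}{1+r},\qquad r=\frac WG. \tag{4}$$

Separable operators satisfy $G\le W$, which gives the classical limit $F\le2/3$.

Our code uses $2d$ blocks of $N$ modes in each arm. A block is labeled by a polarization $i\in\{0,1\}$ and a time bin $t\in\{1,\dots,d\}$, and its $N$ modes may be frequency channels. A block is *full*, written $|\mathbf 1\rangle$, when each of its modes holds exactly one photon. Its vacuum is $|\mathbf 0\rangle$. Let $|i,t\rangle$ be the state with block $(i,t)$ full and all other blocks empty. The logical states are

$$|i_L\rangle=\frac1{\sqrt d}\sum_{t=1}^d|i,t\rangle. \tag{5}$$

For $N=2$, the encoded qubit is a photon pair with polarization $\alpha|HH\rangle+\beta|VV\rangle$ that is also entangled over $d$ time bins.

Alice launches her encoded qubit, and Bob launches the coded half of $(|0_L\rangle|0\rangle+|1_L\rangle|1\rangle)/\sqrt2$. Charlie decodes each arm with the operator

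$$K=\frac1{\sqrt d}\sum_{i,t}|i\rangle\otimes K_{i,t},\qquad K_{i,t}=|\mathbf 0\rangle\langle\mathbf 1|_{(i,t)}\otimes\Gamma^{\otimes(2d-1)}, \tag{6}$$

where the projector $\Gamma$ acts on each of the other blocks. The *strict* receiver uses $\Gamma=|\mathbf 0\rangle\langle\mathbf 0|$, and the *tolerant* receiver uses $\Gamma=\mathbb 1-|\mathbf 1\rangle\langle\mathbf 1|$. In both cases $\Gamma|\mathbf 1\rangle=0$, so the cross terms in $KK^\dagger$ vanish and $KK^\dagger\le\mathbb 1$. Thus $K$ is a valid measurement operator. Charlie discards any remaining light and performs a BSM on the two decoded qubits. Bob then applies the usual Pauli correction.

The strict receiver can be built from linear optics, photon counting, and an ancilla, in the manner of gate teleportation [20]. Charlie prepares $(2d)^{-1/2}\sum_{i,t}|i\rangle|\overline{i,t}\rangle$, where $|\overline{i,t}\rangle$ has every block full except the empty block $(i,t)$. He mixes each fiber mode with its ancilla mode on a 50:50 coupler and requires exactly one photon from each coupler.

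Each coupler then applies $(\langle10|\pm\langle01|)/\sqrt2$. Only the fiber state $|i,t\rangle$ can pair with $|\overline{i,t}\rangle$, and it acquires a sign $s_{i,t}$ given, up to a global sign, by the product of the signs in that block. Charlie keeps the outcomes in which $s_{i,t}$ does not depend on $t$, which are a fraction $2^{2-2d}$ of the $2^{2dN}$ outcomes. Each applies $2^{-dN-1/2}\sum_i\pm|i\rangle\langle i_L|$. Up to a known phase flip, this realizes $K$ with efficiency $2^{1-2d}$.

## 3. Results

### 3.1 Noise in the standard Bell state measurement and in the coded link

The channel (2) preserves the difference between ket and bra photon numbers in each mode. For a single mode, the matrix elements we need are

$$\begin{aligned}
\langle0|\mathcal E(|0\rangle\langle0|)|0\rangle&=\frac1{1+n}, &\langle1|\mathcal E(|0\rangle\langle0|)|1\rangle&=\frac y{1+n}, &\langle1|\mathcal E(|1\rangle\langle0|)|0\rangle&=\frac c{1+n},\\
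\langle0|\mathcal E(|1\rangle\langle1|)|0\rangle&=\frac x{1+n}, &\langle1|\mathcal E(|1\rangle\langle1|)|1\rangle&=\frac{c^2(1+\kappa)}{1+n}.
\end{aligned} \tag{7}$$

As a baseline, consider the standard protocol of [3,21] with equal arms, perfect single photons, single-mode filters, and number-resolving detectors on all ports. For each polarization, Charlie projects onto $(|10\rangle\pm|01\rangle)/\sqrt2$.

We refer this projector back to the fiber inputs using (7). Up to a common factor, its diagonal elements for the inputs $00,10,01,11$ are

$$2y,\qquad c^2(1+2\kappa),\qquad c^2(1+2\kappa),\qquad 2xc^2(1+\kappa),$$

and the element between $10$ and $01$ is $\pm c^2$. Multiplying the elements for the two polarizations gives weight $4\kappa(1+\kappa)c^4$ for $HH$ and $VV$. It gives weight $(1+2\kappa)^2c^4$ for $HV$ and $VH$, with coherence $\pm c^4$ between them. The effective measurement operator is therefore proportional to $2|\Psi^\pm\rangle\langle\Psi^\pm|+Q_0\mathbb 1$, and

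$$F_0=\frac{1+Q_0}{1+2Q_0},\qquad Q_0=4\kappa(1+\kappa). \tag{8}$$

The error is linear in $P_{\rm cl}$ at low power. The classical limit is reached at $\kappa=(\sqrt2-1)/2\approx0.207$.

We next evaluate the coded link. Let $\pi_0={\rm Tr}[\Gamma\mathcal E(|\mathbf 0\rangle\langle\mathbf 0|)]$ and $\pi_1={\rm Tr}[\Gamma\mathcal E(|\mathbf 1\rangle\langle\mathbf 1|)]$. For block labels $b,b',e,e'$, consider ${\rm Tr}[K_e\,\mathcal E(|b\rangle\langle b'|)K_{e'}^\dagger]$. Because number differences are preserved, it is nonzero in only three cases, with values given by (7):

$$\begin{aligned}
e=b\ne b'=e':&\quad S=\Big(\frac c{1+n}\Big)^{2N}\pi_0^{2d-2},\\
e=e'=b=b':&\quad S_1=\Big(\frac{c^2(1+\kappa)}{1+n}\Big)^N\pi_0^{2d-1},\\
e=e'\ne b=b':&\quad S_2=\Big(\frac y{1+n}\Big)^N\pi_1\pi_0^{2d-2}.
\end{aligned}$$

Summing over time bins, a logical coherence is multiplied by $S$. A logical population flips with weight $S_2$ and is kept with weight $[(d-1)(S+S_2)+S_1]/d$. Encoding, transmission, and decoding therefore act as

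$$\rho\mapsto S\big[\rho+\epsilon\,\Delta(\rho)+\tilde q\,{\rm Tr}(\rho)\,\mathbb 1\big],\qquad \tilde q=\frac{S_2}S,\qquad\epsilon=\frac{S_1-S-S_2}{dS}, \tag{9}$$

where $\Delta$ deletes the off-diagonal elements.

For the strict receiver, $\pi_0=(1+n)^{-N}$ and $\pi_1=x^N(1+n)^{-N}$. Hence

$$\tilde q=\kappa^N,\qquad\epsilon=\frac{(1+\kappa)^N-1-\kappa^N}d,\qquad S=\frac{\eta^N}{(1+n)^{2N(d+1)}}. \tag{10}$$

Every process that replaces some but not all of the photons is suppressed by $1/d$.

The tolerant receiver avoids the exponential dependence of $S$ on $dn$. It has $\pi_0\ge1-n^N$ and $\pi_1\le1$, which give

$$\tilde q\le\Big[\frac{n(1+n)^2}\eta\Big]^N,\qquad\epsilon\le\frac{[(1+\kappa)(1+n)]^N}d,\qquad S\ge\frac{\eta^N(1-2dn^N)}{(1+n)^{4N}}.$$

On a high-loss link, this bound on $\tilde q$ tends to $\kappa^N$.

### 3.2 Quantum teleportation with optimal fidelity

After normalization, (9) is a Pauli channel. It multiplies the Bloch components by $(1,1,1+\epsilon)/(1+\epsilon+2\tilde q)$. Teleportation composes the Pauli channels of the two arms, so the code achieves exactly

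$$F=\frac12+\frac{2+(1+\epsilon_A)(1+\epsilon_B)}{6(1+\epsilon_A+2\tilde q_A)(1+\epsilon_B+2\tilde q_B)}. \tag{11}$$

The following theorem compares this with all other protocols.

**Theorem.** Let $0<\kappa_A,\kappa_B<1$, $q_j=\kappa_j^{N_j}$, and $h_j=3q_j/(2+q_j)$. Let $F^*$ be the supremum of $F$ over all $(N_A,N_B)$-photon protocols, and let $r^*$ correspond to it through (4). Then

$$F^*\ge\frac12+\frac1{2(1+2q_A)(1+2q_B)}, \tag{12}$$

$$r^*\ge q_A+q_B-q_Aq_B. \tag{13}$$

If each arm has $\kappa_j\le4/9$ or $N_j=1$, then also

$$r^*\ge\frac{h_A+h_B}{1+\frac94\min(h_A,h_B)}. \tag{14}$$

If one arm is instead noiseless and the other has $\kappa\le4/9$ or $N=1$, then exactly $F^*=(1+\kappa^N)/(1+2\kappa^N)$.

Under the condition for (14), the bounds (12) and (14) agree to leading order:

$$1-F^*=\big(\kappa_A^{N_A}+\kappa_B^{N_B}\big)\big[1+O(q_A+q_B)\big]. \tag{15}$$

For all $\kappa_j<1$ and $N_A=N_B=N$, (12) and (13) give $(1-F^*)^{1/N}\to\max(\kappa_A,\kappa_B)$. If either $\kappa_j\ge1$, that arm breaks entanglement [9] and $F\le2/3$. The code therefore gives arbitrarily high fidelity at every power at which non-classical teleportation is possible.

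Equation (12) is the limit $d\to\infty$ of (10) and (11). The converse bounds need two lemmas.

**Lemma 1.** Under (L) or (D) with limit $N\ge1$, the channel in (3) can be replaced by $\mathcal E=\sum_{k=0}^N\kappa^k\mathcal T_k$ with completely positive maps $\mathcal T_k$. The map $\Theta=\sum_k\mathcal T_k$ is measure-and-prepare, and $\mathcal T_N(\rho)={\rm Tr}(L\rho)\,\sigma$ for some $L,\sigma\ge0$.

*Proof.* Let $\Pi_N$ be the projector onto exactly $N$ photons.

Under (L), restrict the input to at most $N$ photons and expand $e^{x\mathcal A^-}$:

$$\mathcal T_k=(1+n)^{-M}e^{y\mathcal A^+}\circ\mathcal C\circ\frac{(x/\kappa)^k(\mathcal A^-)^k}{k!}.$$

The series stops at $k=N$. On these inputs, $(\mathcal A^-)^N(\rho)/N!={\rm Tr}(\Pi_N\rho)|0\rangle\langle0|$, so $\mathcal T_N$ has the stated form.

Under (D), project the output onto at most $N$ photons and expand $e^{y\mathcal A^+}$ in the same way, with $y/\kappa$ in place of $y$. The series again stops at $k=N$. Only the vacuum component of $e^{x\mathcal A^-}(\rho)$ contributes to the last term, so $\mathcal T_N(\rho)\propto{\rm Tr}(x^{\hat n}\rho)\,\Pi_N$.

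In both cases, $\Theta$ is the truncated map (2) with new constants $x',y'$ that satisfy $x'y'=c^2$. Write $|u)=e^{u\cdot a^\dagger}|0\rangle$. Then

$$e^{y'\mathcal A^+}\circ\mathcal C\circ e^{x'\mathcal A^-}(\rho)=\int\frac{d^{2M}\alpha}{\pi^M}\,e^{-|\alpha|^2}\,(\sqrt{x'}\alpha|\rho|\sqrt{x'}\alpha)\;|\sqrt{y'}\alpha)(\sqrt{y'}\alpha|. \tag{16}$$

To verify this, set $\rho=|u)(v|$ and take the element $(z|\cdot|w)$. Both sides equal

$$\exp\!\big[x'u\cdot\bar v+y'w\cdot\bar z+c\,(u\cdot\bar z+w\cdot\bar v)\big],$$

and comparing Taylor coefficients gives equality in the Fock basis. The truncated integral converges because the truncated side is polynomial in $\alpha$ and the constant on the other side is below one. The right side of (16) is measure-and-prepare. ∎

**Lemma 2.** Let $X\ge0$ and $Y=Y_1\otimes Y_2$ with $Y_1,Y_2\ge0$ be two-qubit operators such that $X+Y$ is separable. Then for $0\le q\le1$,

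$$G(X)+qG(Y)\le\frac{2+q}3W(Y)+\frac{3-q}2W(X). \tag{17}$$

*Proof.* Both sides are affine in $q$. The case $q=1$ is $G\le W$ for the separable operator $X+Y$, so it suffices to treat $q=0$.

Since $|\Phi\rangle$ is invariant under $U\otimes U^*$, we may take $Y_1$ diagonal. Put $u=Y_{01,01}$ and $v=Y_{10,10}$, labeling the basis so that $u\ge v$. Then $Y_{00,11}=0$ and $Y_{00,00}Y_{11,11}=uv$, so

$$W(Y)=u+v+\tfrac12(Y_{00,00}+Y_{11,11})\ge u+v+\sqrt{uv}.$$

Put $a=X_{01,01}$, $b=X_{10,10}$, and $z=X_{00,11}$. Then

$$G(X)=2\,{\rm Re}\,z+[W(X)-a-b].$$

The bracket is nonnegative, since it is the weight of $X$ on $(|00\rangle-|11\rangle)/\sqrt2$. The partial transpose of $X+Y$ is positive [22], which gives $|z|^2\le(a+u)(b+v)$.

Let $w=\sqrt{v/u}$, with $w=0$ if $u=0$, and let $\lambda=\max(w,2/3)$. Then

$$2|z|\le\lambda(a+u)+\frac{b+v}\lambda\le\tfrac32(a+b)+u\Big(\lambda+\frac{w^2}\lambda\Big).$$

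Finally, $\lambda+w^2/\lambda\le\frac23(1+w+w^2)$. For $w\ge2/3$ this reduces to $(1-w)^2\ge0$, and for $w<2/3$ it reduces to $w(4-5w)\ge0$. Hence $2|z|\le\frac32(a+b)+\frac23W(Y)$, and so $G(X)\le\frac32W(X)+\frac23W(Y)$. ∎

*Proof of the converse bounds.* Each inequality to be proved is linear in $G$ and $W$, so it suffices to treat one branch. Let $J[\mathcal X,\mathcal Y]$ be the Choi operator of (3) with completely positive maps $\mathcal X,\mathcal Y$ in the two arms. Let $G[\mathcal X,\mathcal Y]$ and $W[\mathcal X,\mathcal Y]$ be its weights. Three facts follow directly from (3):

1. $J$ is positive and linear in each map.
2. $J$ is separable if either map is measure-and-prepare.
3. $J$ is a product operator if either map has the form ${\rm Tr}(L\,\cdot)\,\sigma$.

Write $\mathcal X\le\mathcal Y$ when $\mathcal Y-\mathcal X$ is completely positive. By fact 1, $G$ and $W$ are monotone in this order.

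To prove (13), set $\mathcal H_j=\mathcal E_j-q_j\Theta_j$. Since $0\le\kappa^k-q\le(1-q)\kappa^k$ for $k\le N$, we have $0\le\mathcal H_j\le(1-q_j)\mathcal E_j$. By fact 2, $J$ equals $J[\mathcal H_A,\mathcal H_B]$ plus a separable operator. Therefore

$$G-W\le G[\mathcal H_A,\mathcal H_B]\le(1-q_A)(1-q_B)\,G,$$

which is (13).

To prove (14), define in each arm

$$\mathcal Z=\sum_{k<N}\mathcal T_k,\qquad\mathcal D=q\mathcal T_N+\gamma\mathcal Z,\qquad\gamma=\frac{3q(3-q)}{2(2+q)}\le\frac{9q}4 .$$

We have $\mathcal D\le\mathcal E$ whenever $\gamma\le\kappa^{N-1}$. This holds for $\kappa\le4/9$ because $\gamma\le\frac94\kappa^N$. It holds for $N=1$ because $\gamma\le1$ is equivalent to $(1-q)(4-3q)\ge0$.

Let $\mathcal R$ be any completely positive map in the other arm. By facts 2 and 3, Lemma 2 applies to $X=J[\mathcal Z,\mathcal R]$ and $Y=J[\mathcal T_N,\mathcal R]$. Multiplying (17) by $h$ and using $\mathcal E\le\mathcal Z+q\mathcal T_N$ gives

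$$h\,G[\mathcal E,\mathcal R]\le W[\mathcal D,\mathcal R]. \tag{18}$$

From $\mathcal D\le\frac94q\Theta$, fact 2, and $q\Theta\le\mathcal E$, we also have

$$G[\mathcal D,\mathcal R]\le\tfrac94q\,W[\Theta,\mathcal R]\le\tfrac94W[\mathcal E,\mathcal R]. \tag{19}$$

Both inequalities hold for either arm. Applying (18) twice and then (19),

$$\begin{aligned}
W&\ge W[\mathcal D_A,\mathcal E_B]+W[\mathcal E_A-\mathcal D_A,\mathcal D_B]\\
&\ge h_AG+h_B\,G[\mathcal E_A-\mathcal D_A,\mathcal E_B]\\
&\ge h_AG+h_B\big(G-\tfrac94W\big).
\end{aligned}$$

This inequality and its counterpart with $A$ and $B$ exchanged give (14).

If arm $B$ is noiseless, (18) and $\mathcal D_A\le\mathcal E_A$ give $r\ge h_A$. By (4), this is $F\le(1+q_A)/(1+2q_A)$, which equals the limit of (11) as $d\to\infty$ with $\kappa_B=0$. ∎

### 3.3 Tolerable classical power and success probability

Table 1 lists the largest $\kappa$ at which a target fidelity can be reached with equal arms. In each range, the lower value comes from (12) and is approached by the code. The upper value comes from (14) and cannot be exceeded by any protocol that launches at most $N$ photons per arm. This includes $\kappa>4/9$, because Charlie can always simulate a noisier fiber. The gain is the lower value divided by that of the standard protocol. On a high-loss link, it is the factor by which $P_{\rm cl}$ can be raised.

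**Table 1.** Tolerable noise parameter $\kappa$, rounded to three figures.

| Protocol | $\kappa$ at $F=90\%$ | Gain | $\kappa$ at $F=99\%$ | Gain |
|---|---|---|---|---|
| Standard, Eq. (8) | 0.0303 | 1 | 0.00254 | 1 |
| Optimal, $N=1$ | 0.0590–0.0762 | 1.9 | 0.00508–0.00518 | 2.0 |
| Optimal, $N=2$ | 0.243–0.276 | 8.0 | 0.0712–0.0720 | 28 |
| Optimal, $N=3$ | 0.389–0.424 | 13 | 0.172–0.173 | 68 |
| $N\to\infty$ | 1 | 33 | 1 | 393 |

Small codes already pass the single-photon limit. At $\kappa=0.1$, the standard protocol gives 76.6%, and by (14) no single-photon protocol exceeds 88.2%. With two photons per arm, (11) gives 92.6% for $d=2$ and 96.9% for $d=10$.

The price is a lower rate. With a complete BSM, the code succeeds with probability $\prod_jS_j(1+\epsilon_j+2\tilde q_j)$. This is close to $\eta_A^{N_A}\eta_B^{N_B}$ on high-loss links with small error. At fixed photon number, this price cannot be avoided.

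**Proposition.** Any protocol that launches exactly $N_j$ photons in arm $j$ satisfies

$$p\le\frac{(1+r)\,\eta_A^{N_A}\eta_B^{N_B}}{1-r\,(\kappa_A/q_A+\kappa_B/q_B)} \tag{20}$$

whenever the denominator is positive.

*Proof.* Use Lemma 1 under (L). Since $\mathcal E-\mathcal T_0\le\kappa\Theta$, fact 2 gives

$$G[\mathcal E-\mathcal T_0,\mathcal R]\le\kappa\,W[\Theta,\mathcal R]\le(\kappa/q)\,W[\mathcal E,\mathcal R].$$

Applying this to each arm yields $G\le G[\mathcal T_0,\mathcal T_0]+(\kappa_A/q_A+\kappa_B/q_B)W$.

On $N$-photon states, $\mathcal T_0$ is $\tau^N$ times a channel. Summed over all branches, $G[\mathcal T_0,\mathcal T_0]$ is therefore at most $\tau_A^{N_A}\tau_B^{N_B}\le\eta_A^{N_A}\eta_B^{N_B}$. Substituting $W=rG$ and $p=(1+r)G$ gives (20). ∎

For equal arms at the optimal error $r\approx3\kappa^N$, the bound is $\eta^{2N}[1+O(\kappa)]$. In the limit of high loss and small $\kappa$, the code with an ideal receiver thus attains the optimal fidelity and the optimal success probability together.

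## 4. Discussion and outlook

The theorem answers the question about high-dimensional encoding raised in [3], for the task of teleporting a qubit. With one photon per arm, extra dimensions can help a real receiver approach the single-mode limit. At high fidelity, however, no such scheme gains more than about a factor of two in power over the ideal standard protocol. With two photons per arm, extra dimensions change the error from linear to quadratic in $P_{\rm cl}$.

The results extend to a chain of links, such as the five-node relay of [7]. Facts 1 and 2 hold for each link of a chain, so the proof of (13) gives $r\ge1-\prod_j(1-q_j)$. Using the code on every link approaches $F=\frac12+\frac12\prod_j(1+2q_j)^{-1}$.

The gains matter when SpRS is the dominant error, which was not the case in [3]. About 88 counts/s/mW in an 11-GHz filter, with 5 dB of loss per arm, corresponds to $\kappa\sim2\times10^{-6}/\eta_r$ at 74 mW, where $\eta_r$ is the receiver efficiency. The fidelity there was limited by the sources, which our code does not address.

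Longer links and C-band quantum channels are different. The C-band noise rates reported in [7] scale to several times $10^{-3}$ detected photons per mode at 100 mW after only 5 km, and $\kappa$ is larger by the inverse of the total transmission. The gains can also be spent on distance. At fixed $n$, the two-photon gains in Table 1 allow 9.0 and 14.5 dB more loss per arm. At the 0.33 dB/km of [3], this is 27 and 43 km.

Several limitations remain. We assume independent thermal noise and ideal local operations, and we have not set an experimental record. Preparing the states (5) is demanding, and our linear-optical receiver is efficient only for small $d$. Protocols that use many photons with memories can reach higher rates [10] and are not usefully constrained by (20). With two noisy arms, our bounds differ at second order in $q_j$. For $4/9<\kappa<1$ and $N\ge2$, the leading constant is fixed only to within a factor of $3/2$.

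In conclusion, we have shown that the SpRS error in midpoint teleportation can be made to fall as $\kappa^N$ with $N$ photons per arm, and that it cannot fall faster. An explicit code attains this limit and keeps the fidelity arbitrarily high up to the classical power at which the fiber breaks entanglement.
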